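\documentclass[11pt]{amsart}
\usepackage{amssymb, latexsym}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rs}{\mathbb{R}^d_*}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ep}{\epsilon}

\begin{document}

\title[Optimal Resetting in Dimension Two and Higher]
{Optimal Resetting for Diffusive Search in Dimension Two and Higher}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{60J60, 60G40, 31B05, 35R35}
\keywords{random target, diffusive search, resetting, optimization, obstacle problem, quadrature domain}

\begin{abstract}
A Brownian searcher in $\R^d$, $d\ge2$, looks for a ball of radius $\ep$ whose center has a known distribution $\mu$, and is returned to the origin at a position dependent rate $r$. We solve the problem of minimizing the expected search time over all $r$ in the limit $\ep\to0$. For every $\mu$ (subject to a tail condition if $d=2$), the minimal time is asymptotic to $\kappa_\ep V(\mu)$, where $\kappa_\ep$ is an explicit reciprocal capacity and $V(\mu)$ is the minimum of $\int u^{-1}d\mu$ over probability densities $u$ which are subharmonic away from the origin. Allowing a reset to depend on the whole path since the previous one gains nothing to leading order. The optimum is characterized by an obstacle problem. There is an open set, obtained by partial balayage, in which one does not reset, and outside of it the density of the searcher is proportional to the square root of the density of the target. If the target has finitely many possible locations, one resets upon leaving a quadrature domain whose boundary passes through the origin. If the target is a centered isotropic Gaussian, the optimal rate vanishes in a ball, has a singular layer on its boundary and grows quadratically outside. For absolutely continuous $\mu$ we also optimize over all non-anticipating strategies. For the probability of success by a given deadline, none of them asymptotically beats a spatially dependent rate; for the expected time, we identify the exact limiting value.
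\end{abstract}

\maketitle

\section{Introduction and Statement of Results}\label{intro}

The expected time for a Brownian motion to hit a given ball in $\R^d$ is infinite, but it becomes finite if the motion is sent back to its starting point at a constant rate. This observation of Evans and Majumdar \cite{EM1,EM3} has led to a large literature on search with resetting; see the survey \cite{EMS}. One of the basic questions of the subject, going back to \cite{EM2}, is a question of design. If the location of the target is random, with a known distribution, and the resetting rate may depend on the position of the searcher, which rate is best, and how long does the search then take?

We use the formulation of Pinsky \cite{P20}. The target is a closed ball of radius $\ep\in(0,1)$ whose center $a$ has distribution $\mu$. We always assume that $\mu(\{0\})=0$, since a target at the origin is found at once. Given a continuous function $r\gneqq0$ and a constant $D>0$, the searcher $X(\cdot)$ is the left continuous Markov process which starts from $0$ and is generated by
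$$
\mathcal{L}\varphi(x)=\frac D2\Delta\varphi(x)+r(x)\big(\varphi(0)-\varphi(x)\big).
$$
We write $P_0^{(r)}$ and $E_0^{(r)}$ for its probabilities and expectations. With $T_a=\inf\{t\ge0:|X(t)-a|\le\ep\}$, the problem is to evaluate
$$
I_\ep(\mu)=\inf_{r}\int_{\R^d}\big(E_0^{(r)}T_a\big)\,\mu(da)
$$
and to describe the rates which achieve it.

We will compare the rates with two larger classes of strategies. Let $Y$ be a Brownian motion with generator $\frac D2\Delta$, started from $0$, relative to a filtration which may contain additional randomness. A \emph{general strategy} is a sequence of stopping times $0=\tau_0\le\tau_1\le\cdots\le\infty$ with $\tau_n\to\infty$. The searcher is then $X(t)=Y(t)-Y(\tau_n)$ for $\tau_n<t\le\tau_{n+1}$, and it is independent of the target. In a \emph{renewal strategy}, the pieces of path between resets are independent copies of $(Y(t))_{0\le t\le\tau}$, for a single stopping time $\tau\in(0,\infty]$. Spatially dependent rates, periodic resetting, and all rules which depend only on the path since the last reset are renewal strategies. Let $I^{\rm all}_\ep(\mu)$ and $I^{\rm ren}_\ep(\mu)$ be the infima of $\int (ET_a)\,\mu(da)$ over these two classes, so that $I^{\rm all}_\ep\le I^{\rm ren}_\ep\le I_\ep$.

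Work on $I_\ep(\mu)$ has concentrated on $d=1$, where $E_0^{(r)}T_a$ can be expressed through the solutions of an ordinary differential equation. For that case, \cite{P20} gives growth estimates and variational formulas, and \cite{GV1,GV2} give stability criteria and numerical optimizers on an interval. For $d\ge2$ there is no such expression. Constant rates are treated in \cite{EM3,P21}, and some one-parameter families of strategies are optimized for a Gaussian target in \cite{P22}. Evans and Ray \cite{ER} consider resetting times which are independent of the path, and find the target distribution for which a given waiting time law is a critical point. Position dependent resetting is studied from the points of view of control and of computational design in \cite{DM,KBHR}. The result closest to ours is due to Janson and Peres \cite{JP}, who, in connection with questions from \cite{DTW}, found the exact optimum over all strategies when the location of the target is \emph{known}. To our knowledge, for $d\ge2$ the value $I_\ep(\mu)$ has not been determined, even asymptotically, for any $\mu$ other than a point mass.

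\emph{We solve the problem in every dimension $d\ge2$ in the limit of a small target.} By Brownian scaling, this is also the limit of a distant target of fixed size. We do not determine the exact optimum for fixed $\ep$.

Let $\Rs=\R^d\setminus\{0\}$, let $B_\rho(x)$ be the open ball of radius $\rho$ about $x$, and let $B_\rho=B_\rho(0)$ and $\omega_d=|B_1|$. We identify radial functions with functions of the radius. Put
$$
\Gamma(x)=\begin{cases}\frac1{2\pi}\log\frac1{|x|},& d=2;\\[2pt] \frac{|x|^{2-d}}{d(d-2)\omega_d},& d\ge3,\end{cases}
\qquad\qquad \kappa_\ep=\frac2D\,\Gamma(\ep).
$$
Let $\cS$ be the cone of nonnegative, integrable, subharmonic functions on $\Rs$, and let $\cS_1=\{u\in\cS:\int u\,dx=1\}$. Subharmonic functions are upper semicontinuous and defined at every point, so they can be integrated against singular measures. Define
\begin{equation}\label{V}
V(\mu)=\inf_{u\in\cS_1}\int\frac{\mu(da)}{u(a)}.
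\end{equation}

A familiar heuristic \cite{A} says that a locally Brownian process with invariant density $u$ needs a time of about $\kappa_\ep/u(a)$ to hit the $\ep$-ball about $a$. The first two propositions say that the profiles $\kappa_\ep/u$ with $u\in\cS_1$ can be achieved by smooth rates, and that no renewal strategy can do better. The point of the second one is its uniformity. The strategy may depend on $\ep$, may have structure on scales smaller than $\ep$, and need not possess an invariant density.

\begin{proposition}\label{upper}
Let $u\in\cS_1$ and $\eta\in(0,\frac12]$. There exist a smooth rate $r>0$ and a strictly positive $p\in\cS_1$, neither depending on $\ep$, such that $r=\frac D2\frac{\Delta p}{p}$ on $\Rs$,
\begin{equation}\label{pu}
(1+3\eta)\,p\ge\min\big(u,\tfrac1\eta\big),
\end{equation}
and, for all $a\ne0$, $\ep\in(0,1)$ and $t>0$,
\begin{equation}\label{meanupper}
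E_0^{(r)}T_a\le\frac1{p(a)}\times\begin{cases}\kappa_\ep+C_r\log(2+|a|),& d=2;\\ \kappa_\ep,& d\ge3,\end{cases}
\end{equation}
\begin{equation}\label{tailupper}
\limsup_{\ep\to0}P_0^{(r)}(T_a>t\kappa_\ep)\le e^{-tp(a)}.
\end{equation}
Here $C_r$ is independent of $a$ and $\ep$.
\end{proposition}

\begin{proposition}\label{lower}
Let $\delta_\ep=|\log\ep|^{-\frac12}$ if $d=2$, and $\delta_\ep=\ep^{\frac12}$ if $d\ge3$. For $L\ge1$ there exist $C,\ep_0>0$, depending only on $d$ and $L$, with the following property. For every $\ep<\ep_0$ and every renewal strategy, there is a $u\in\cS_1$ such that
$$
ET_a\ge(1-C\delta_\ep)\frac{\kappa_\ep}{u(a)},\qquad \frac1L\le|a|\le L.
$$
\end{proposition}

Let $A_k=\{x:2^k\le|x|<2^{k+1}\}$ and
$$
\Sigma(\mu)=\sum_{k\in\mathbb Z}\big(2^{kd}\mu(A_k)\big)^{\frac12}.
$$
In the plane we will use a slightly stronger condition than $\Sigma(\mu)<\infty$:
\begin{equation}\label{plane}
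\sum_{k\ge1}\big(k\,4^k\mu(A_k)\big)^{\frac12}<\infty.
\end{equation}

\begin{theorem}\label{limit}
\noindent i. There are constants $c,C>0$, depending only on $d$, such that $c\,\Sigma(\mu)^2\le V(\mu)\le C\,\Sigma(\mu)^2$.

\noindent ii. Let $\mu$ be arbitrary if $d\ge3$, and assume \eqref{plane} if $d=2$. Then
$$
\lim_{\ep\to0}\frac{I_\ep(\mu)}{\kappa_\ep}=\lim_{\ep\to0}\frac{I^{\rm ren}_\ep(\mu)}{\kappa_\ep}=V(\mu)\in(0,\infty].
$$

\noindent iii. If $d\ge3$ and $\mu$ is supported in $\{\frac1L\le|a|\le L\}$, then, with $C$ and $\ep_0$ as in Proposition \ref{lower},
$$
(1-C\ep^{\frac12})\,\kappa_\ep V(\mu)\le I^{\rm ren}_\ep(\mu)\le I_\ep(\mu)\le\kappa_\ep V(\mu),\qquad\ep<\ep_0.
$$

\noindent iv. Let $V(\mu)<\infty$. If a family of renewal strategies, indexed by $\ep$, satisfies $\int (ET_a)\,\mu(da)\sim\kappa_\ep V(\mu)$, then $\kappa_\ep^{-1}ET_a\to\frac1{u(a)}$ in $L^1(\mu)$, where $u$ is any minimizer in \eqref{V}.
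\end{theorem}

\begin{remark}
A finite moment of order greater than $d$ implies $\Sigma(\mu)<\infty$, and also \eqref{plane} if $d=2$. Conversely, \eqref{moment} below shows that for each fixed $\ep$, the finiteness of $I_\ep^{\rm ren}(\mu)$ requires a finite moment of order $d$, and requires $\int|a|^2\log^+|a|\,\mu(da)<\infty$ if $d=2$. The last condition does not follow from $\Sigma(\mu)<\infty$, so some additional hypothesis is unavoidable in the plane.
\end{remark}

By Proposition \ref{upper}, a minimizer $u$ in \eqref{V} yields asymptotically optimal rates; they are explicit regularizations (see \eqref{construction}) of
\begin{equation}\label{rate}
r=\frac D2\,\frac{\Delta u}{u}.
\end{equation}
We call \eqref{rate} the \emph{optimal rate}. In general it is a measure, and it is to be read as infinite where $u$ vanishes.

To find $u$ we need the obstacle problem. Let $\cW$ be the set of functions $W:\R^d\to[0,\infty]$ for which $W-\frac{|x|^2}{2d}$ is superharmonic. For $W\in\cW$, the distribution $m_W=dx-\Delta W$ is a nonnegative measure. Given a measure $\nu$ on $\Rs$, let $W_\nu$ be the smallest $W\in\cW$ with $m_W\ge\nu$, and let $W_\nu\equiv\infty$ if there is no such $W$. Define the open set
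$$
\Omega(\nu)=\{x\in\R^d:W_\nu(x)>0\}.
$$
This is the non-coincidence set for the partial balayage of $\nu$ to Lebesgue measure \cite{GS}. It is the region from which mass has to be moved when $\nu$ is spread out diffusively until its density is at most one, as in Hele-Shaw flow or the divisible sandpile \cite{LP}. If $\nu$ is a point mass, it is a ball of volume $\nu(\Rs)$; if $\nu$ is a finite sum of point masses, it is a quadrature domain.

The next theorem treats \eqref{V} together with a second functional, which will arise in Theorem \ref{general}.

\begin{theorem}\label{solution}
Let either $F(z)=\frac1z$ and $V(\mu)<\infty$, or $F(z)=e^{-tz}$ for some $t>0$.

\noindent i. The functional $\int F(u)\,d\mu$ attains its minimum on $\cS_1$. Any two minimizers agree $\mu$-a.e. If $\mu$ is absolutely continuous, the minimizer is unique.

\noindent ii. For $u\in\cS_1$, let $\lambda=\int u|F'(u)|\,d\mu$, which in the first case means $\int u^{-1}d\mu$. Then $u$ is a minimizer if and only if $0<\lambda<\infty$ and the set
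$$
\Omega=\Omega\big(\lambda^{-1}|F'(u)|\,\mu\big)
$$
does not contain the origin.

\noindent iii. The set $\Omega$ is the same for all minimizers $u$, and each of them is harmonic in $\Omega$. The restriction of $\mu$ to $\R^d\setminus\Omega$ has a density $f$, and almost everywhere on $\R^d\setminus\Omega$,
\begin{equation}\label{laws}
u=\Big(\frac f{V(\mu)}\Big)^{\frac12}\ \text{ if } F(z)=\tfrac1z;\qquad
u=\frac1t\log^+\frac{tf}\lambda\ \text{ if } F(z)=e^{-tz}.
\end{equation}
\end{theorem}

\begin{remark}
The two formulas in \eqref{laws} are classical for a searcher who can distribute effort freely; they are the square root rule \cite{Pr,Sn} and Koopman's rule \cite{Ko}. The theorem says that a resetting Brownian searcher obeys them exactly outside of $\Omega$, and does not reset inside of $\Omega$. By uniqueness, if $\mu$ is absolutely continuous, the optimal rate inherits every orthogonal symmetry of $\mu$. The corresponding symmetry question for $d=1$ is raised in \cite{P20}.
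\end{remark}

\begin{corollary}\label{dual}
Let $V(\mu)<\infty$.

\noindent i. $V(\mu)^{\frac12}=\max\big\{\int\sqrt w\,d\mu:\ w\ge0,\ 0\notin\Omega(w\mu)\big\}$.

\noindent ii. If $\mu$ has a density $f$, then $V(\mu)\ge(\int\sqrt f\,dx)^2$, with equality if and only if $\sqrt f$ has a version in $\cS$. In that case the optimal rate is $\frac D2\Delta\sqrt f/\sqrt f$.

\noindent iii. If $\mu=\sum_{i=1}^n\mu_i\delta_{a_i}$, then
$$
V(\mu)=\max\Big\{\Big(\sum_{i=1}^n\sqrt{\mu_iv_i}\Big)^2:\ v_i\ge0,\ 0\notin\Omega\Big(\sum_{i=1}^nv_i\delta_{a_i}\Big)\Big\}.
$$
The set $\Omega$ of Theorem \ref{solution} is the quadrature domain of a maximizing vector $(v_i)$. It has the origin on its boundary, and every minimizer vanishes a.e.\ outside of it.
\end{corollary}

\begin{remark}
For $\mu=\delta_a$, part (iii) gives $\Omega=B_{|a|}(a)$ and $V(\mu)=\omega_d|a|^d$, in agreement with \cite[Theorem 5.2]{JP}. As a new example, let $d=2$ and let $\mu$ be uniform on the two points $(\cos\alpha,\pm\sin\alpha)$, $0<\alpha<\frac\pi2$. By symmetry, $v_1=v_2=\pi\rho^2$ for some $\rho$. In coordinates in which the two points are $(\pm\sin\alpha,0)$, the boundary of $\Omega$ is the oval $(x^2+y^2)^2=2\rho^2(x^2+y^2)+2(x^2-y^2)\sin^2\alpha$; see \cite[Section 1]{LP}. It must pass through $(0,\cos\alpha)$, and therefore $V(\mu)=2\pi\rho^2=\pi(1+\sin^2\alpha)$.
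\end{remark}

For the standard radial distributions, $\sqrt f$ is subharmonic only outside of a ball. The optimum then has the following form.

\begin{theorem}\label{radial}
Let $V(\mu)<\infty$, and let $\mu$ have a radial density $f$ which is positive and $C^2$ on $\Rs$. Assume that for some $\rho_0>0$, one has $\Delta\sqrt f<0$ for $0<|x|<\rho_0$ and $\Delta\sqrt f\ge0$ for $|x|\ge\rho_0$. Then, for $F(z)=\frac1z$, we have $\Omega=B_R\setminus\{0\}$ for some $R\in(\rho_0,\infty)$, and the minimizer is given by
$$
V(\mu)^{\frac12}u(x)=\begin{cases}c_1+c_2\Gamma(x),& 0<|x|\le R;\\ \sqrt{f(x)},& |x|\ge R.\end{cases}
$$
The radial derivative of $u$ has a strictly positive jump at $R$. The constants satisfy $c_1+c_2\Gamma(R)=\sqrt{f(R)}$ and
\begin{equation}\label{constants}
\int_{B_R}\Big(1-\frac f{(c_1+c_2\Gamma)^2}\Big)dx=\int_{B_R}\Big(1-\frac f{(c_1+c_2\Gamma)^2}\Big)\Gamma\,dx=0.
\end{equation}
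\end{theorem}

Thus the optimal rate vanishes in $B_R$, contains a positive multiple of surface measure on $\partial B_R$, and equals $\frac D2\Delta\sqrt f/\sqrt f$ outside. A central window bounded by a singular layer was observed numerically on an interval in \cite{GV2}. Here are three densities to which the theorem applies, with their optimal rates for $|x|>R$:
$$
\begin{aligned}
f&\propto e^{-|x|^2/2\sigma^2}:& r(x)&=\frac{D(|x|^2-2d\sigma^2)}{8\sigma^4};\\
f&\propto e^{-\beta|x|}:& r(x)&=\frac{D\beta^2}8-\frac{D(d-1)\beta}{4|x|};\\
f&\propto(1+|x|^2)^{-l},\ l>d:\quad& r(x)&=\frac{Dl\big((l+2-d)|x|^2-d\big)}{2(1+|x|^2)^2}.
\end{aligned}
$$
On the basis of one-dimensional estimates, it is suggested in \cite{P20} that quadratically decaying rates are optimal, or nearly so, for many distributions with full support. In our setting the optimal rate decays quadratically in the third example, but not in the first two.

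Finally we consider general strategies, in which the searcher may remember everything it has ever visited. Besides the expected time, we treat the other standard criterion, the probability of failure by a given time, which is studied for constant rates in \cite{P21}.

\begin{theorem}\label{general}
Let $\mu$ be absolutely continuous.

\noindent i. For every $t>0$,
$$
\lim_{\ep\to0}\ \inf\int P(T_a>t\kappa_\ep)\,\mu(da)=\min_{u\in\cS_1}\int e^{-tu}d\mu,
$$
whether the infimum is taken over all general strategies or only over spatially dependent rates.

\noindent ii. Assume that $\Sigma(\mu)<\infty$, and that \eqref{plane} holds if $d=2$. Then
$$
\lim_{\ep\to0}\frac{I_\ep^{\rm all}(\mu)}{\kappa_\ep}=V^{\rm all}(\mu):=\inf_{h>0}\ \inf_{u_1,u_2,\ldots\in\cS_1}\ h\sum_{n=0}^\infty\int e^{-h(u_1+\cdots+u_n)}d\mu.
$$
This value is approached by strategies which use finitely many spatially dependent rates one after another, with a reset at each of the deterministic switching times. Furthermore, with $C$ depending only on $d$,
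\begin{equation}\label{allbounds}
\omega_d\int|a|^d\mu(da)\le V^{\rm all}(\mu)\le C\int|a|^d\mu(da).
\end{equation}
\end{theorem}

\begin{remark}
For a search with a deadline, a rate $r(x)$ is therefore asymptotically as good as any resetting strategy, and Theorem \ref{solution} describes the best one. For the expected time, comparing \eqref{allbounds} with Theorem \ref{limit}-i shows that a clock which is never reset can help a great deal when $\mu$ is spread over many scales; compare \cite{KT}. No other kind of memory helps to leading order.
\end{remark}

Propositions \ref{upper} and \ref{lower} are proved in sections \ref{secupper} and \ref{seclower}, and Theorem \ref{limit} in section \ref{seclimit}. Section \ref{secsolution} contains the proofs of Theorem \ref{solution} and Corollary \ref{dual}, and sections \ref{secradial} and \ref{secgeneral} contain those of Theorems \ref{radial} and \ref{general}. After a linear change of time, \emph{we take $D=2$ in all of the proofs}, and we write $\kappa=\kappa_\ep=\Gamma(\ep)$. Constants $C$ may change from line to line.

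\section{Proof of Proposition \ref{upper}}\label{secupper}

We begin with some tools which will be used throughout. Fix a smooth radial probability density $\chi$ whose support is $\overline{B_1}$, and let $\chi_\rho(x)=\rho^{-d}\chi(x/\rho)$. We use standard facts about subharmonic functions \cite{AG}. In particular, a distribution with nonnegative Laplacian is represented by a unique subharmonic function $u$, and $u*\chi_\rho\downarrow u$ pointwise as $\rho\downarrow0$. By the mean value inequality, a nonnegative integrable subharmonic function on all of $\R^d$ vanishes identically, and
\begin{equation}\label{pointwise}
u(a)\le\frac1{\omega_d|a|^d},\qquad u\in\cS_1.
\end{equation}
We also use Newton's theorem: the mean of $\Gamma$ over $\partial B_\rho(x)$ is $\min(\Gamma(x),\Gamma(\rho))$.

Let $g_1$ be the integrable fundamental solution of $1-\Delta$, and let $g_\rho(x)=\rho^{-d}g_1(x/\rho)$. Then $g_\rho$ is a strictly positive element of $\cS_1$, and for some $c_0=c_0(d)>0$,
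\begin{equation}\label{g}
\Delta g_\rho=\rho^{-2}(g_\rho-\delta_0),\qquad g_\rho\ge c_0\rho^{-d}\ \text{ on } \overline{B_{2\rho}}.
\end{equation}

If $\tau$ is a stopping time with $E\tau<\infty$, then $E\int_0^\tau\Delta\varphi(Y(s))ds=E\varphi(Y(\tau))\ge0$ for $0\le\varphi\in C_c^\infty(\Rs)$. Hence
\begin{equation}\label{occupation}
\text{the measure } A\mapsto E\int_0^\tau1_A(Y(s))\,ds\ \text{ has a density in }\cS.
\end{equation}

Let $H=H_a$ be the first time that $|Y-a|\le\ep$. Under the renewal strategy given by $\tau$, the $n$th cycle is reached with probability $P(H>\tau)^{n-1}$, and then contributes $E(\tau\wedge H)$ to the expected search time. Thus
\begin{equation}\label{wald}
ET_a=\frac{E(\tau\wedge H)}{P(H\le\tau)}.
\end{equation}

The following smoothing operator preserves $\cS$, even though its radius varies from point to point.

\begin{lemma}\label{mollify}
For $u\in\cS$ and $\delta\in(0,\frac12]$, let $M_\delta u(a)=\int u(x)\chi_{\delta|a|}(x-a)\,dx$. Then $M_\delta u$ is smooth on $\Rs$, belongs to $\cS$, and satisfies $M_\delta u\ge u$ and $\int M_\delta u\le(1-\delta)^{-1}\int u$.
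\end{lemma}

\begin{proof}
Smoothness is clear, and $M_\delta u\ge u$ by the mean value inequality. We have $M_\delta u(a)=\int u(a+\delta|a|z)\chi(z)dz$. For $|z|\le1$, the map $a\mapsto a+\delta|a|z$ is injective and has Jacobian $1+\delta z\cdot a/|a|\ge1-\delta$. This gives the bound on the integral.

Fix $a_0\ne0$ and let $U=B_{3|a_0|/4}(a_0)$. The Riesz decomposition gives $u=h-\Gamma*\sigma$ in $U$, where $h$ is harmonic and $\sigma$ is the finite measure $(\Delta u)|_U$. By Newton's theorem, for $a$ near $a_0$,
$$
M_\delta u(a)=h(a)+\iint\max\big\{-\Gamma(a-y),\,-\Gamma(\delta|z|a)\big\}\,\chi(z)\,dz\,\sigma(dy).
$$
Both entries of the maximum are subharmonic in $a$. Thus the continuous function $M_\delta u$ satisfies the mean value inequality near $a_0$.
\end{proof}

We now construct the rate. Let $\theta:\R^d\to[0,1]$ be smooth and radial, with $\theta=0$ on $B_1$ and $\theta=1$ off $B_2$, and let $\theta_\rho(x)=\theta(x/\rho)$. Given $u\in\cS_1$ and $\eta$, put $v=M_\eta u$ and
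\begin{equation}\label{construction}
\tilde p=\theta_\rho v+\eta g_\rho,\qquad p=\frac{\tilde p}{\int\tilde p},\qquad r=\frac{\Delta\tilde p}{\tilde p}\ \text{ on }\Rs,
\end{equation}
where $\rho>0$ will be small. Outside of the annulus $\{\rho\le|x|\le2\rho\}$ it is clear that $\Delta\tilde p>0$. On the annulus, the definition of $M_\eta$ gives $v+\rho|\nabla v|\le C_\eta\rho^{-d}\int_{B_{3\rho}}u$. Since $\Delta v\ge0$, it follows from \eqref{g} that there
$$
\Delta\tilde p\ge2\nabla\theta_\rho\cdot\nabla v+v\Delta\theta_\rho+\eta\rho^{-2}g_\rho\ge\rho^{-d-2}\Big(c_0\eta-C_\eta\int_{B_{3\rho}}u\Big).
$$
Choose $\rho$ so small that the right hand side is positive and $c_0\eta\rho^{-d}\ge\frac1\eta$. Then $p\in\cS_1$. Moreover $\tilde p\ge u$ off $B_{2\rho}$, $\tilde p\ge\frac1\eta$ on $B_{2\rho}$, and $\int\tilde p\le(1-\eta)^{-1}+\eta\le1+3\eta$. This proves \eqref{pu}. Since $r=\rho^{-2}$ near the origin, $r$ extends to a smooth positive function on $\R^d$, and
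$$
(r-\Delta)\tilde p=\eta\rho^{-2}\delta_0.
$$

Let $\tau$ be the time of the first reset under the rate $r$, and let $G(x,y)$ be the Green's function of $r-\Delta$ on $\R^d$ \cite[chapter 4]{P95}. It is symmetric and continuous off the diagonal, and $G(x,\cdot)$ is the expected occupation density of Brownian motion started from $x$ and killed at rate $r$. It is the increasing limit of the Dirichlet Green's functions of large balls. By the maximum principle, therefore,
\begin{equation}\label{minimal}
G(\cdot,y)\le\Psi\quad\text{whenever }\Psi\ge0\text{ and }(r-\Delta)\Psi\ge\delta_y.
\end{equation}
In particular, $\tilde p-\eta\rho^{-2}G(\cdot,0)$ is a nonnegative integrable solution of $\Delta h=rh$ on $\R^d$. It is subharmonic, so it vanishes. Hence $m:=E\tau<\infty$ and $G(0,\cdot)=mp$.

We may assume that $|a|>\ep$, since otherwise $T_a=0$. Let $K=\max_{|y-a|=\ep}G(y,a)$. By the strong Markov property, $G(0,z)=E[G(Y(H),z);H<\tau]$ for a.e.\ $z\in B_\ep(a)$, and by continuity for $z=a$. Thus
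\begin{equation}\label{hit}
P(H\le\tau)\ge\frac{mp(a)}K.
\end{equation}
If $d\ge3$, then \eqref{minimal} with $\Psi=\Gamma(\cdot-a)$ gives $K\le\kappa$. If $d=2$, take
$$
\Psi(x)=\Gamma(x-a)-\Gamma*\chi(x)+\frac1{2\pi}\log(1+|a|)+C_1.
$$
The function $\Gamma*\chi(x)+\frac1{2\pi}\log(1+|x|)$ is bounded, and $|x-a|\le(1+|x|)(1+|a|)$. So $C_1$ can be chosen, independently of $a$, to make $\Psi\ge\sup(\chi/r)$. Then $(r-\Delta)\Psi=\delta_a-\chi+r\Psi\ge\delta_a$, and \eqref{minimal} gives $K\le\kappa+C_r\log(2+|a|)$. In both cases, \eqref{meanupper} follows from \eqref{wald} and \eqref{hit}.

For \eqref{tailupper}, let $0<t'<t$ and $n=\lfloor t'\kappa/m\rfloor$, and let $\tau_n$ be the time of the $n$th reset. Then
$$
P_0^{(r)}(T_a>t\kappa)\le P_0^{(r)}(\tau_n>t\kappa)+\exp\big(-nmp(a)/K\big).
$$
The first term tends to $0$ by the law of large numbers, and the upper limit of the second is at most $e^{-t'p(a)}$. Now let $t'\uparrow t$. \hfill$\square$

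\section{Proof of Proposition \ref{lower}}\label{seclower}

Define
\begin{equation}\label{phi}
\phi_\rho(x)=\Gamma(x)-\Gamma*\chi_\rho(x)=\int\big(\Gamma(x)-\Gamma(y)\big)^+\chi_\rho(y)\,dy,
\end{equation}
the second equality being Newton's theorem. This function is radial, nonnegative and nonincreasing in $|x|$, it vanishes off $B_\rho$, and $\Delta\phi_\rho=\chi_\rho$ on $\Rs$. Also,
\begin{equation}\label{phisize}
\phi_\rho(\ep)\ge\kappa-\int\Gamma\chi_\rho=\begin{cases}\kappa-\frac1{2\pi}\log\frac1\rho-C,& d=2;\\ \kappa-C\rho^{2-d},& d\ge3.\end{cases}
\end{equation}
Let $|a|>\ep$ and $\rho>\ep$. Let $S_1\le S_2\le H$ be stopping times such that $ES_2<\infty$ and $|Y(S_1)-a|\ge\rho$ on $\{S_1<S_2\}$. Dynkin's formula for $\phi_\rho(Y-a)$ between $S_1$ and $S_2$ gives
\begin{equation}\label{basic}
\phi_\rho(\ep)\,P(S_1<S_2=H)\le E\int_{S_1}^{S_2}\chi_\rho(Y(s)-a)\,ds.
\end{equation}
We note in passing that the choice $S_1=0$, $S_2=\tau\wedge H$, $\rho=|a|$, together with \eqref{wald}, shows that every renewal strategy satisfies
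\begin{equation}\label{moment}
ET_a\ge\frac{|a|^d\,\phi_{|a|}(\ep)}{\sup\chi},\qquad|a|>\ep.
\end{equation}

Write $\delta=\delta_\ep$ and $R=\delta^{-\frac12}$. In the rest of this section, constants depend only on $d$ and $L$, and $\ep$ is small in terms of $d$ and $L$. In particular $R\ge2L$ and $\delta/L>\ep$. From \eqref{phisize} and the definition of $\delta$,
\begin{equation}\label{sizes}
\kappa^{-1}\le C\delta^2,\qquad\text{and}\qquad\phi_\rho(\ep)\ge(1-C\delta)\kappa\ \text{ for all }\rho\ge\delta/L.
\end{equation}

Let $\tau$ define the strategy, let $\sigma$ be the exit time of $Y$ from $B_R$, and put $\tau'=\tau\wedge\sigma$ and $m=E\tau'\in(0,\infty)$. By \eqref{occupation}, the occupation density up to time $\tau'$ is $mv$ for some $v\in\cS_1$. Note that $v$ does not depend on $a$.

Fix $a$ with $\frac1L\le|a|\le L$, and suppose that $N:=E(\tau\wedge H)<\infty$. Write $P(H\le\tau)=q_1+q_2$, where
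$$
q_1=P(H\le\tau'),\qquad q_2=P(\tau'<H\le\tau).
$$
Apply \eqref{basic} with $S_1=0$ and $S_2=\tau'\wedge H$, first with $\rho=\delta|a|$ and then with $\rho=|a|$. By \eqref{sizes},
\begin{equation}\label{q1}
\kappa q_1\le(1+C\delta)\,m\,M_\delta v(a)\qquad\text{and}\qquad\kappa q_1\le Cm.
\end{equation}
Next apply \eqref{basic} with $S_1=\tau'\wedge H$, $S_2=\tau\wedge H$ and $\rho=\frac R2$. This is allowed because on $\{S_1<S_2\}$ we have $S_1=\sigma$, and so $|Y(S_1)-a|\ge R-L\ge\frac R2$. We obtain
\begin{equation}\label{q2}
\kappa q_2\le CR^{-d}N\le C\delta N.
\end{equation}
It remains to compare $m$ with $N$. We have $\tau'\le\tau\wedge H+(\sigma-H)1_{\{H\le\tau'\}}$, and the expected exit time from $B_R$ is at most $R^2$ from any starting point. The strong Markov property, the second inequality in \eqref{q1}, and \eqref{sizes} give
$$
m\le N+R^2q_1\le N+C\delta m.
$$
Hence $m\le(1+C\delta)N$. Combining this with \eqref{wald}, \eqref{q1} and \eqref{q2}, and using the fact that $g_1$ is bounded below on $\overline{B_L}$, we conclude that
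$$
\frac\kappa{ET_a}=\frac{\kappa(q_1+q_2)}N\le(1+C\delta)M_\delta v(a)+C\delta g_1(a).
$$
The same bound is trivial if $N=\infty$. By Lemma \ref{mollify}, the right hand side, as a function of $a\in\Rs$, belongs to $\cS$ and has integral at most $1+C\delta$. Normalizing it gives $u$. \hfill$\square$

\section{Proof of Theorem \ref{limit}}\label{seclimit}

\begin{lemma}\label{compact}
For every sequence $\{u_n\}\subset\cS_1$, there is a $u\in\cS_1$ such that, along a subsequence, $\limsup_nu_n(a)\le u(a)$ for all $a\ne0$.
\end{lemma}

\begin{proof}
Along a subsequence, $u_n\,dx$ converges vaguely on $\Rs$. The limit has mass at most one and nonnegative Laplacian, so it has a density $v\in\cS$. For $\rho<|a|$, we have $u_n(a)\le u_n*\chi_\rho(a)\to v*\chi_\rho(a)$. Let $\rho\downarrow0$, and take $u=v+(1-\int v)g_1$.
\end{proof}

\noindent\emph{Part (i).} Let $b_k=2^{kd}\mu(A_k)$. For $u\in\cS_1$, let $m_k$ be the integral of $u$ over $A_{k-1}\cup A_k\cup A_{k+1}$, so that $\sum m_k=3$. The mean value inequality on $B_{2^{k-1}}(a)$ gives $u(a)\le C2^{-kd}m_k$ for $a\in A_k$. By the Cauchy--Schwarz inequality,
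$$
\int\frac{d\mu}u\ge c\sum_{k:\,b_k>0}\frac{b_k}{m_k}\ge\frac c3\,\Sigma(\mu)^2.
$$
Conversely, if $\Sigma(\mu)<\infty$, let $u=\Sigma(\mu)^{-1}\sum_k\sqrt{b_k}\,g_{2^k}$. The series converges locally uniformly on $\Rs$ by \eqref{pointwise}, so $u\in\cS_1$. By \eqref{g}, $u\ge c_02^{-kd}\sqrt{b_k}/\Sigma(\mu)$ on $A_k$, and thus $\int u^{-1}d\mu\le\Sigma(\mu)^2/c_0$. Note that we did not use the normalization of $\mu$.

\medskip
\noindent\emph{Parts (ii) and (iii).} Let $\ep_n\to0$, choose any renewal strategy for each $n$, and put $t_n(a)=\kappa_{\ep_n}^{-1}ET_a$. Apply Proposition \ref{lower} with $L=L_n$ tending to infinity sufficiently slowly, and then apply Lemma \ref{compact}. We obtain a $u\in\cS_1$ such that, along a subsequence,
\begin{equation}\label{profile}
\liminf_nt_n(a)\ge\frac1{u(a)}\quad\text{for all }a\ne0.
\end{equation}
Fatou's lemma now gives $\liminf_{\ep\to0}\kappa^{-1}I_\ep^{\rm ren}(\mu)\ge V(\mu)$. The lower bound in (iii) follows by integrating the inequality of Proposition \ref{lower}.

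For the upper bound, note that \eqref{pu} implies $\frac1p\le(1+3\eta)(\frac1u+\eta)$. If $d\ge3$, integrating \eqref{meanupper} and letting $\eta\to0$ gives $I_\ep(\mu)\le\kappa V(\mu)$ for every $\ep$. Now let $d=2$ and $\mu'=\log(2+|a|)\mu$. By \eqref{plane}, $\mu'$ is a finite measure with $\Sigma(\mu')<\infty$. By part (i) there is a $u'\in\cS_1$ with $\int d\mu'/u'<\infty$. Given $u\in\cS_1$, apply Proposition \ref{upper} to $(1-\eta)u+\eta u'$. The resulting $p$ satisfies $\int d\mu'/p<\infty$, so \eqref{meanupper} gives
$$
\limsup_{\ep\to0}\frac{I_\ep(\mu)}\kappa\le\int\frac{d\mu}p\le(1+3\eta)\Big(\frac1{1-\eta}\int\frac{d\mu}u+\eta\Big).
$$
Let $\eta\to0$ and take the infimum over $u$.

\medskip
\noindent\emph{Part (iv).} Let $\ep_n\to0$, and pass to a subsequence for which \eqref{profile} holds. By Fatou's lemma, $u$ is a minimizer, so $\int(t_n-\frac1u)d\mu\to0$. By dominated convergence, $\int(\frac1u-t_n)^+d\mu\to0$. Hence $t_n\to\frac1u$ in $L^1(\mu)$. Since $\cS_1$ is convex and $\frac1z$ is strictly convex, all minimizers agree $\mu$-a.e., so the limit does not depend on the subsequence. \hfill$\square$

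\section{Proof of Theorem \ref{solution} and Corollary \ref{dual}}\label{secsolution}

Let $Q(x)=\frac{|x|^2}{2d}$. We first check that $W_\nu$ is well defined. If some $W\in\cW$ has $m_W\ge\nu$, then $\nu$ is locally finite on $\R^d$, and there is a superharmonic function $U$ on $\R^d$ with $-\Delta U=\nu$. The competitors are exactly the functions $Q+U+h$, where $h$ is superharmonic and $h\ge-Q-U$ a.e. By the mean value inequality, these $h$ are locally uniformly bounded below. By the fundamental convergence theorem \cite[section 5.7]{AG}, the lower semicontinuous regularization of their infimum is superharmonic and agrees with the infimum a.e. It therefore gives the smallest competitor.

If $W\in\cW$ and $W(y)=0$, then the mean of $W$ over $\partial B_s(y)$ is
\begin{equation}\label{mean}
\overline W(y,s)=\frac1d\int_0^s\Big(1-\frac{m_W(B_t(y))}{|B_t|}\Big)\,t\,dt.
\end{equation}
In particular $\overline W(y,s)\le\frac{s^2}{2d}$, and so, with $C=C(d)$,
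\begin{equation}\label{growth}
\int_{B_s(y)}W\,dx\le Cs^{d+2}.
\end{equation}
Results of the following type are known in greater generality; see \cite{APR}.

\begin{lemma}\label{zeroset}
If $W\in\cW$, then $m_W$ coincides with Lebesgue measure on the closed set $Z=\{W=0\}$.
\end{lemma}

\begin{proof}
At almost every $y$ with respect to the singular part of $m_W$, the ratio $m_W(B_t(y))/|B_t|$ tends to infinity as $t\to0$. Since $\overline W\ge0$, \eqref{mean} shows that this cannot happen at a point of $Z$. So the singular part does not charge $Z$.

Lebesgue almost every $y\in Z$ is a density point of $Z$ at which the ratio converges to $\gamma(y)$, where $\gamma$ is the density of the absolutely continuous part. Fix such a $y$, and let $\eta\in(0,1)$. For small $s$, every point of $B_s(y)$ lies within distance $\eta s$ of $Z$. Thus $B_s(y)$ is covered by $C\eta^{-d}$ balls of radius $2\eta s$ centered in $Z$, and \eqref{growth} gives $\int_{B_s(y)}W\le C\eta^2s^{d+2}$. Hence $\int_{B_s(y)}W=o(s^{d+2})$. On the other hand, \eqref{mean} gives $\overline W(y,s)=(1-\gamma(y)+o(1))\frac{s^2}{2d}$. Therefore $\gamma(y)=1$.
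\end{proof}

The next lemma is the duality between $\cS$ and the obstacle problem. The quadratic bound \eqref{growth} is exactly what is needed to remove the boundary terms in Green's formula, both at the origin and at infinity.

\begin{lemma}\label{green}
Let $u\in\cS$, and let $W\in\cW$ satisfy $W(0)=0$. Then
$$
\int_{\Rs}u\,dm_W+\int_{\Rs}W\,d(\Delta u)\le\int u\,dx.
$$
\end{lemma}

\begin{proof}
The functions $s^{-2}W(sx)-Q(x)$, $s>0$, are superharmonic, and by \eqref{growth} they are bounded in $L^1(B_4)$. Their Riesz masses in $B_3$ are therefore bounded, and by the Riesz decomposition so are the $L^1(B_2)$ norms of their gradients. Thus
\begin{equation}\label{gradient}
\int_{B_{2s}}|\nabla W|\,dx\le Cs^{d+1}.
\end{equation}
With $\theta_\rho$ as in section \ref{secupper}, let $\zeta=\theta_\rho(1-\theta_R)$, where $R>2\rho$. For $s<\rho$ let $u_s=u*\chi_s$. Testing $\Delta W=dx-m_W$ against $\zeta u_s$ and integrating by parts once gives
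$$
\int\zeta u_s\,dx-\int\zeta u_s\,dm_W=\int(\zeta W)*\chi_s\,d(\Delta u)-\int u_s\big(2\nabla W\cdot\nabla\zeta+W\Delta\zeta\big)dx.
$$
As $s\downarrow0$, we have $u_s\to u$ boundedly and pointwise on the support of $\zeta$, and $\liminf(\zeta W)*\chi_s\ge\zeta W$ by lower semicontinuity. By Fatou's lemma,
\begin{equation}\label{cutoff}
\int\zeta u\,dm_W+\int\zeta W\,d(\Delta u)\le\int u\,dx+\int u\,\big|2\nabla W\cdot\nabla\zeta+W\Delta\zeta\big|\,dx.
\end{equation}
The last integrand is supported in the two annuli $\{s\le|x|\le2s\}$ with $s=\rho$ and $s=R$. By \eqref{growth}, \eqref{gradient} and the mean value inequality for $u$, each of them contributes at most
$$
Cs^d\sup_{s\le|x|\le2s}u\le C\int_{\frac s2<|x|<3s}u\,dx.
$$
This tends to $0$ both as $s\to0$ and as $s\to\infty$. Let $\rho\to0$ and $R\to\infty$ in \eqref{cutoff}, and use Fatou's lemma again.
\end{proof}

\begin{lemma}\label{polar}
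Let $\nu$ be a measure on $\Rs$. Then $0\notin\Omega(\nu)$ if and only if
\begin{equation}\label{dominated}
\int v\,d\nu\le\int v\,dx\quad\text{for all }v\in\cS.
\end{equation}
\end{lemma}

\begin{proof}
If $W_\nu(0)=0$, then \eqref{dominated} follows from Lemma \ref{green}. Conversely, assume \eqref{dominated}. Taking $v=g_1$ shows that $\nu$ is locally finite. For $\delta\in(0,\frac12]$, define the smooth, compactly supported function
$$
\nu_\delta(x)=(1-\delta)\int_{\delta\le|a|\le1/\delta}\chi_{\delta|a|}(x-a)\,\nu(da).
$$
As $\delta\to0$, $\nu_\delta\,dx\to\nu$ vaguely on $\Rs$. By Lemma \ref{mollify} and \eqref{dominated},
\begin{equation}\label{dominated2}
\int v\,\nu_\delta\,dx\le(1-\delta)\int M_\delta v\,d\nu\le\int v\,dx,\qquad v\in\cS.
\end{equation}
We use the classical solution of the obstacle problem with smooth, compactly supported data (\cite{GS}, \cite[Section 2]{LP}): there is a continuous, compactly supported $W^\delta\ge0$ such that $\Delta W^\delta\le1-\nu_\delta$ on $\R^d$, with equality in $\{W^\delta>0\}$. Suppose that $W^\delta(0)>0$. Let $\tau$ be the exit time of $Y$ from the bounded open set $\{W^\delta>0\}$, and let $v\in\cS$ be the occupation density \eqref{occupation}. Dynkin's formula and \eqref{dominated2} give
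$$
W^\delta(0)=E\int_0^\tau\big(\nu_\delta(Y(s))-1\big)ds=\int v\,(\nu_\delta-1)\,dx\le0,
$$
a contradiction. So $W^\delta(0)=0$, and $W^\delta$ satisfies \eqref{growth} with $y=0$.

Consequently, along a sequence $\delta\to0$, the measures $W^\delta dx$ converge vaguely on $\R^d$. The limit is nonnegative and its Laplacian is at most $dx$, so it has a density $W\in\cW$, and $m_W\ge\nu$. The bound \eqref{growth} with $y=0$ passes to the limit, and by lower semicontinuity it forces $W(0)=0$. Hence $W_\nu(0)=0$.
\end{proof}

We now prove Theorem \ref{solution}. In both cases $F$ is decreasing, continuous and strictly convex. A minimizer exists by Lemma \ref{compact} and Fatou's lemma, and any two minimizers agree $\mu$-a.e.\ by strict convexity. The last assertion of part (i) will be proved after part (iii).

\medskip
\noindent\emph{Part (ii).} When $0<\lambda<\infty$, write $\nu=\lambda^{-1}|F'(u)|\mu$, so that $\int u\,d\nu=1$. If $0\notin\Omega(\nu)$, then convexity and Lemma \ref{polar} give
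$$
\int F(v)\,d\mu\ge\int F(u)\,d\mu+\lambda\Big(1-\int v\,d\nu\Big)\ge\int F(u)\,d\mu,\qquad v\in\cS_1.
$$
Conversely, let $u$ be a minimizer. If $F(z)=\frac1z$, then $\lambda=V(\mu)\in(0,\infty)$. If $F(z)=e^{-tz}$, then $\lambda\le1$, and $\lambda>0$ because otherwise $u=0$ $\mu$-a.e.\ and $g_1$ would do better. Let $v\in\cS_1$. For $0<s\le\frac12$, the quotients $s^{-1}\big(F(u+s(v-u))-F(u)\big)$ are $\mu$-integrable and have nonnegative integrals. As $s\downarrow0$ they decrease to $|F'(u)|(u-v)$. By monotone convergence, $\int v\,d\nu\le1$, and Lemma \ref{polar} gives $0\notin\Omega(\nu)$.

\medskip
\noindent\emph{Part (iii).} All minimizers give the same $\nu$, and hence the same $\Omega$. Let $W=W_\nu$. By Lemma \ref{green},
$$
1=\int u\,d\nu\le\int_{\Rs} u\,dm_W\le1-\int_{\Rs} W\,d(\Delta u).
$$
So $\Delta u$ does not charge $\Omega$, which means that $u$ is harmonic there, and
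\begin{equation}\label{slack}
m_W=\nu\quad\text{on }\{u>0\}.
\end{equation}
On $\R^d\setminus\Omega$ we have $\nu\le m_W=dx$, by Lemma \ref{zeroset}. Since $|F'|>0$, the restriction of $\mu$ to this set has a density $f$. Almost everywhere on this set, $|F'(u)|f\le\lambda$, with equality where $u>0$; if $F(z)=\frac1z$, then $f=0$ a.e.\ where $u=0$. This is \eqref{laws}.

\medskip
\noindent\emph{Uniqueness.} We claim that $\nu(\Omega')>0$ for every component $\Omega'$ of $\Omega$. Suppose not, and let $W'$ equal $0$ on $\Omega'$ and $W$ elsewhere. Near each point of $\Omega$, $W'$ coincides with $0$ or with $W$. At each point outside of $\Omega$ we have $W'=W=0$, while $0\le W'\le W$ everywhere. Hence $W'-Q$ is lower semicontinuous and satisfies the local mean value inequality for superharmonic functions, so $W'\in\cW$. We have $m_{W'}=m_W$ on the open set $\Omega\setminus\Omega'$, and by Lemma \ref{zeroset} also on $\R^d\setminus\Omega$. Thus $m_{W'}\ge\nu$, which contradicts the minimality of $W$.

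Now let $\mu$ be absolutely continuous, and let $u_1,u_2$ be minimizers. By the claim, they agree on a subset of positive Lebesgue measure of each component of $\Omega$. Being harmonic there, they agree on $\Omega$. By \eqref{laws} they agree a.e.\ off $\Omega$. Subharmonic functions which agree a.e.\ are identical. \hfill$\square$

\medskip
\noindent\emph{Proof of Corollary \ref{dual}.} Let $u$ be a minimizer in \eqref{V}. If $0\notin\Omega(w\mu)$, then the Cauchy--Schwarz inequality and Lemma \ref{polar} give
$$
\Big(\int\sqrt w\,d\mu\Big)^2\le\int\frac{d\mu}u\int uw\,d\mu\le V(\mu).
$$
By Theorem \ref{solution}-ii, $w=V(\mu)^{-1}u^{-2}$ is admissible, and it gives equality. This proves (i). Part (ii) is the inequality $(\int\sqrt f)^2\le\int u^{-1}d\mu\int u\,dx$ and its case of equality. The formula in (iii) is a special case of (i), and $u=0$ a.e.\ off $\Omega$ by \eqref{laws}. If the origin were not in $\overline\Omega$, then $u$ would vanish near it. It would then be subharmonic and integrable on $\R^d$, and hence zero. So $0\in\partial\Omega$. \hfill$\square$

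\section{Proof of Theorem \ref{radial}}\label{secradial}

Write $V=V(\mu)$. By uniqueness, the minimizer $u$ is radial. It is therefore a convex function of $\Gamma(|x|)$, and in particular continuous on $\Rs$. Since it is nonnegative and tends to $0$ at infinity by \eqref{pointwise}, it is nonincreasing in $|x|$. It is positive $\mu$-a.e., and hence everywhere.

Let $\nu=V^{-1}u^{-2}\mu$ and $W=W_\nu$. Then $W$ is radial, and by \eqref{slack},
$$
\Delta W=1-\frac f{Vu^2}\quad\text{on }\Rs.
$$
So $W$ is a $C^2$ function of $\rho=|x|>0$, and the derivative of $J(\rho):=\rho^{d-1}W'(\rho)$ has the same sign as
$$
w:=V^{\frac12}u-\sqrt f.
$$
By \eqref{mean}, $W(0^+)=0$ and $d\omega_dJ(\rho)=|B_\rho|-m_W(B_\rho)$. Since $m_W(\{0\})=0$ by Lemma \ref{zeroset}, also $J(0^+)=0$. We identify $\Omega$ with an open set of radii. As a function of $\Gamma(\rho)$, $w$ is strictly convex for $\rho\in(0,\rho_0]$, and concave on each interval contained in $\Omega\cap[\rho_0,\infty)$.

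Let $(\rho_1,\rho_2)$ be a component of $\Omega$. On it $u$ is a positive affine function of $\Gamma$. No such function is integrable at infinity, so $\rho_2<\infty$. Since $W\ge0$, both $W$ and $J$ vanish at the two endpoints, while $W>0$ in between. So $J$ takes a positive value and, further on, a negative value. It follows that on $(\rho_1,\rho_2)$,
\begin{equation}\label{signs}
w\text{ takes a positive, a negative and a positive value, in this order.}
\end{equation}
Thus $(\rho_1,\rho_2)$ contains the closure of a component of $\{w<0\}$, and $w$ vanishes at both ends of that component. By concavity, that component cannot lie in $[\rho_0,\infty)$. By convexity, at most one component of $\{w<0\}$ meets $(0,\rho_0)$. Therefore $\Omega$ has at most one component.

By \eqref{laws}, $w=0$ a.e.\ off $\Omega$, whereas $w$ has at most two zeros in $(0,\rho_0)$. Hence $\Omega=(0,R)$ with $\rho_0\le R<\infty$, and $w=0$ on $[R,\infty)$ by continuity. This gives the formula for $u$. By \eqref{signs}, there are $\rho'<\rho''<R$ with $w(\rho')<0<w(\rho'')$. If $\rho''<\rho_0$, then convexity gives $w(\rho_0)>0$. So in any case $w$ is positive somewhere in $[\rho_0,R]$. Since $w(R)=0$, we get $R>\rho_0$, and concavity gives $w'(R^-)<0=w'(R^+)$.

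Finally, $d\omega_dJ(R)=\int_{B_R}\Delta W$, and \eqref{mean} gives $W(R)=\int_{B_R}(\Gamma-\Gamma(R))\Delta W$. Both vanish, which is \eqref{constants}. \hfill$\square$

\section{Proof of Theorem \ref{general}}\label{secgeneral}

For a general strategy there is no renewal formula. Its place is taken by the following lemma, which rests on the fact that the martingales attached to different target locations nearly cancel when they are averaged against a bounded density.

\begin{lemma}\label{adaptive}
Let $f\ge0$ be bounded, with compact support $K\subset\Rs$. Let $0<\rho<\operatorname{dist}(0,K)$ and $t>0$, and for a general strategy put
$$
\Phi(s,a)=\frac1{\phi_\rho(\ep)}\int_0^s\chi_\rho(X(s')-a)\,ds'.
$$
Then, as $\ep\to0$, uniformly over all general strategies,
$$
\int f(a)P(T_a>t\kappa)\,da\ge\int f(a)\,e^{-E\Phi(t\kappa,a)}\,da-o(1).
$$
\end{lemma}

\begin{proof}
Constants may depend on $d,f,\rho$ and $t$, but not on $\ep$ or on the strategy. Let $S=t\kappa$ and $\psi=\phi_\rho/\phi_\rho(\ep)$. By \eqref{phi}, $\phi_\rho(\ep)\sim\kappa$, and $\phi_\rho$ and $\nabla\phi_\rho$ are integrable. So for small $\ep$ and $s\le S$,
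\begin{equation}\label{estimates}
0\le\Phi(s,a)\le C,\qquad|\nabla_a\Phi(s,a)|\le C,\qquad\int\big(\psi+|\nabla\psi|\big)dx\le\frac C\kappa.
\end{equation}
For $a\in K$ and $s\le T_a$, let
$$
Z(s)=e^{\Phi(s,a)}\big(1-\psi(X(s)-a)\big).
$$
Up to time $T_a$, the quantity $\psi(X(s)-a)$ lies in $[0,1]$. It equals $0$ when $X(s)=0$, and $1$ when $s=T_a$. Thus $Z(0)=1$, $Z$ vanishes at time $T_a$, and a reset can only increase $Z$. Since $\Delta\psi=\chi_\rho/\phi_\rho(\ep)$ on $\Rs$, It\^o's formula between the resets gives
\begin{equation}\label{ito}
1_{\{T_a>S\}}\,e^{\Phi(S,a)}\ge Z(S\wedge T_a)\ge1-\mathcal M(a)-\mathcal R(a),
\end{equation}
where
$$
\begin{aligned}
\mathcal M(a)&=\int_0^{S\wedge T_a}e^{\Phi(s,a)}\,\nabla\psi(X(s)-a)\cdot dY(s),\\
\mathcal R(a)&=\frac1{\phi_\rho(\ep)}\int_0^{S\wedge T_a}e^{\Phi(s,a)}\,(\psi\chi_\rho)(X(s)-a)\,ds.
\end{aligned}
$$
For fixed $\ep$ the integrand of $\mathcal M$ is bounded, and we take a version of $\mathcal M$ which is jointly measurable. By \eqref{estimates}, $0\le\mathcal R\le C$ and $\int f\mathcal R\,da\le C/\kappa$. By \eqref{ito}, $\mathcal M(a)\ge-C$, and since $E\mathcal M(a)=0$, it follows that $E|\mathcal M(a)|\le C$. For a Borel set $A\subset K$, the It\^o isometry and Fubini's theorem give
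$$
\begin{aligned}
E\Big(\int_Af\mathcal M\,da\Big)^2&=2E\int_0^S\Big|\int_Af(a)1_{\{s\le T_a\}}e^{\Phi(s,a)}\nabla\psi(X(s)-a)\,da\Big|^2ds\\
&\le CS\Big(\int|\nabla\psi|\Big)^2\le\frac C\kappa.
\end{aligned}
$$
Partition $K$ into $n(\gamma)$ Borel sets of diameter at most $\gamma$. On each of them the random function $e^{-\Phi(S,\cdot)}$ is at most $1$ and has oscillation at most $C\gamma$. Therefore
$$
E\Big|\int fe^{-\Phi(S,\cdot)}\mathcal M\,da\Big|\le Cn(\gamma)\kappa^{-\frac12}+C\gamma.
$$
As $\gamma$ is arbitrary, the left hand side is $o(1)$. Now multiply \eqref{ito} by $f(a)e^{-\Phi(S,a)}$, integrate in $a$, take expectations, and apply Jensen's inequality.
\end{proof}

\noindent\emph{The lower bounds.} Fix $h>0$, a sequence $\ep\to0$, and a general strategy for each $\ep$ in the sequence. For $j\ge1$, the measure
$$
\sigma_{j,\ep}(A)=\frac1\kappa E\int_{(j-1)h\kappa}^{jh\kappa}1_A(X(s))\,ds
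$$
has mass $h$. Pass to a subsequence along which these measures converge vaguely on $\Rs$, for every $j$. If $0\le\varphi\in C_c^\infty(\Rs)$, then a reset can only decrease $\varphi(X)$, so It\^o's formula gives $\int\Delta\varphi\,d\sigma_{j,\ep}\ge-\kappa^{-1}\sup\varphi$. Thus the $j$th limit has a density in $\cS$ with integral at most $h$. Adding a multiple of $g_1$, we see that this density is at most $hu_j$ for some $u_j\in\cS_1$.

Let $f$ and $\rho$ be as in Lemma \ref{adaptive}, with $f\,dx\le\mu$. For $a\in K$ we have $\lim E\Phi(nh\kappa,a)\le h(u_1+\cdots+u_n)*\chi_\rho(a)$. Apply the lemma with $t=nh$, then let $\rho\downarrow0$, and then let $f$ increase to the density of $\mu$. Along the subsequence, we obtain
\begin{equation}\label{schedule}
\liminf\int P(T_a>nh\kappa)\,\mu(da)\ge\int e^{-h(u_1+\cdots+u_n)}d\mu,\qquad n\ge1.
\end{equation}
With $h=t$ and $n=1$, this is the lower bound in (i). Since $\kappa^{-1}ET_a\ge h\sum_{n\ge1}P(T_a>nh\kappa)$, \eqref{schedule} and Fatou's lemma also give $\liminf_{\ep\to0}\kappa^{-1}I_\ep^{\rm all}(\mu)\ge V^{\rm all}(\mu)-h$. Letting $h\to0$ proves the lower bound in (ii).

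\medskip
\noindent\emph{The estimate \eqref{allbounds}.} By \eqref{pointwise}, with $b=(\omega_d|a|^d)^{-1}$, we have
$$
h\sum_{n\ge0}e^{-h(u_1+\cdots+u_n)(a)}\ge\frac h{1-e^{-hb}}\ge\frac1b,
$$
which gives the first inequality. For the second, take $u_j=g_{\rho_j}$ with $\rho_j^d=\frac12c_0jh$. By \eqref{g}, $hu_j(a)\ge\frac2j$ for $j\ge j_0:=\lceil2|a|^d/(c_0h)\rceil$. Hence
$$
h\sum_{n\ge0}e^{-h(u_1+\cdots+u_n)(a)}\le hj_0+h\sum_{n\ge j_0}\frac{j_0^2}{(n+1)^2}\le2hj_0\le\frac{4|a|^d}{c_0}+2h.
$$
Integrate and let $h\to0$. In particular $V^{\rm all}(\mu)<\infty$, since $\int|a|^d\mu(da)\le2^d\Sigma(\mu)^2$.

\medskip
\noindent\emph{The upper bounds.} For (i), apply Proposition \ref{upper} to a minimizer $u$, integrate \eqref{tailupper} against $\mu$, and let $\eta\to0$, using \eqref{pu}.

For (ii), fix $h$ and $\{u_j\}$ for which the series defining $V^{\rm all}(\mu)$ is finite. Then $\sum_ju_j=\infty$ $\mu$-a.e. Fix $N$ and $\eta$, and let $r_j$ and $p_j$ be obtained from $u_j$ by Proposition \ref{upper}. The proof of Theorem \ref{limit}-ii provides a rate $r_\infty$ and a function $w\in L^1(\mu)$ such that $E_0^{(r_\infty)}T_a\le\kappa w(a)$ whenever $\kappa\ge1$. Consider the strategy which resets at the times $jh\kappa$, $1\le j\le N$, uses the rate $r_j$ between the times $(j-1)h\kappa$ and $jh\kappa$, and uses $r_\infty$ after time $Nh\kappa$. For this strategy,
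$$
\frac{ET_a}\kappa\le h\sum_{n=0}^{N-1}P(T_a>nh\kappa)+P(T_a>Nh\kappa)\,w(a),
$$
and $P(T_a>nh\kappa)=\prod_{j\le n}P_0^{(r_j)}(T_a>h\kappa)$ for $n\le N$. Integrate against $\mu$, let $\ep\to0$ using \eqref{tailupper}, and then let $\eta\to0$ using \eqref{pu}. This gives
$$
\limsup_{\ep\to0}\frac{I_\ep^{\rm all}(\mu)}\kappa\le h\sum_{n=0}^{N-1}\int e^{-h(u_1+\cdots+u_n)}d\mu+\int e^{-h(u_1+\cdots+u_N)}\,w\,d\mu.
$$
By dominated convergence, the last term tends to $0$ as $N\to\infty$. Taking the infimum over $h$ and $\{u_j\}$ completes the proof. \hfill$\square$

\begin{thebibliography}{99}

\bibitem{A} Aldous, D., \emph{Probability Approximations via the Poisson Clumping Heuristic}, Springer, New York (1989).

\bibitem{APR} Ambrosio, L., Ponce, A. C. and Rodiac, R., \emph{Critical weak-$L^p$ differentiability of singular integrals}, Rev. Mat. Iberoam. \textbf{36} (2020).

\bibitem{AG} Armitage, D. H. and Gardiner, S. J., \emph{Classical Potential Theory}, Springer, London (2001).

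\bibitem{DM} De Bruyne, B. and Mori, F., \emph{Resetting in stochastic optimal control}, Phys. Rev. Research \textbf{5} (2023), 013122.

\bibitem{DTW} Dumitriu, I., Tetali, P. and Winkler, P., \emph{On playing golf with two balls}, SIAM J. Discrete Math. \textbf{16} (2003), 604--615.

\bibitem{EM1} Evans, M. R. and Majumdar, S. N., \emph{Diffusion with stochastic resetting}, Phys. Rev. Lett. \textbf{106} (2011), 160601.

\bibitem{EM2} Evans, M. R. and Majumdar, S. N., \emph{Diffusion with optimal resetting}, J. Phys. A \textbf{44} (2011), 435001.

\bibitem{EM3} Evans, M. R. and Majumdar, S. N., \emph{Diffusion with resetting in arbitrary spatial dimension}, J. Phys. A \textbf{47} (2014), 285001.

\bibitem{EMS} Evans, M. R., Majumdar, S. N. and Schehr, G., \emph{Stochastic resetting and applications}, J. Phys. A \textbf{53} (2020), 193001.

\bibitem{ER} Evans, M. R. and Ray, S., \emph{Stochastic resetting prevails over sharp restart for broad target distributions}, arXiv:2410.01941.

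\bibitem{GV1} Garc\'ia-Valladares, G., Plata, C. A., Prados, A. and Manacorda, A., \emph{Optimal resetting strategies for search processes in heterogeneous environments}, New J. Phys. \textbf{25} (2023), 113031.

\bibitem{GV2} Garc\'ia-Valladares, G., Prados, A., Manacorda, A. and Plata, C. A., \emph{How target distributions shape optimal stochastic resetting}, arXiv:2505.16626.

\bibitem{GS} Gustafsson, B. and Sakai, M., \emph{Properties of some balayage operators, with applications to quadrature domains and moving boundary problems}, Nonlinear Anal. \textbf{22} (1994), 1221--1245.

\bibitem{JP} Janson, S. and Peres, Y., \emph{Hitting times for random walks with restarts}, SIAM J. Discrete Math. \textbf{26} (2012), 537--547; arXiv:1005.4275.

\bibitem{KBHR} Keidar, T. D., Blumer, O., Hirshberg, B. and Reuveni, S., \emph{Adaptive resetting for informed search strategies and the design of non-equilibrium steady-states}, arXiv:2409.14419.

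\bibitem{Ko} Koopman, B. O., \emph{The theory of search III. The optimum distribution of searching effort}, Operations Res. \textbf{5} (1957), 613--626.

\bibitem{KT} Ku\'smierz, \L. and Toyoizumi, T., \emph{Robust random search with scale-free stochastic resetting}, Phys. Rev. E \textbf{100} (2019), 032110.

\bibitem{LP} Levine, L. and Peres, Y., \emph{Scaling limits for internal aggregation models with multiple sources}, J. Anal. Math. \textbf{111} (2010), 151--219; arXiv:0712.3378.

\bibitem{P95} Pinsky, R. G., \emph{Positive Harmonic Functions and Diffusion}, Cambridge University Press (1995).

\bibitem{P20} Pinsky, R. G., \emph{Diffusive search with spatially dependent resetting}, Stochastic Process. Appl. \textbf{130} (2020), 2954--2973; arXiv:1805.00320.

\bibitem{P21} Pinsky, R. G., \emph{Large time probability of failure in diffusive search with resetting in arbitrary dimension---a functional analytic approach}, arXiv:2107.08475.

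\bibitem{P22} Pinsky, R. G., \emph{Comparison of Brownian jump and Brownian bridge resetting in search for Gaussian target on the line and in space}, arXiv:2205.02063.

\bibitem{Pr} Press, W. H., \emph{Strong profiling is not mathematically optimal for discovering rare malfeasors}, Proc. Natl. Acad. Sci. USA \textbf{106} (2009), 1716--1719.

\bibitem{Sn} Snider, J., \emph{Optimal random search for a single hidden target}, Phys. Rev. E \textbf{83} (2011), 011105.

\end{thebibliography}

\end{document}
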